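\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\High}{\mathrm{High(CR,MLR)}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}

\title{The coding power of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the martingales that can be majorized without a PA degree. A martingale has such a majorant if and only if some oracle not of PA degree computes a measure with respect to which it is absolutely continuous, together with a modulus. It follows that, for the optimal c.e.\ supermartingale $M$ and a computable concave function $g$, majorizing $g(M)$ requires a PA degree exactly when $g$ grows linearly. It also follows that a form of the Jordan decomposition theorem lies strictly between $\WWKL$ and $\WKL$ over $\omega$-models. For compact classes of martingales we prove a dichotomy: on a cone, a class dominated by one measure codes nothing, and any other class codes every real. Finally, among the highness notions given by effectively dominated classes, none is the strongest.
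\end{abstract}

\maketitle

\section{Introduction}

Many highness notions ask an oracle to compute an upper bound for a c.e.\ object. A PA degree can usually do so, and the question is whether a PA degree is needed. Our goal is to answer this question for martingales.

Two known results point in opposite directions. Let $M$ be the optimal c.e.\ supermartingale. Greenberg, Miller and Nies \cite{GMN} proved that an oracle computing a martingale $S\geq M$ has PA degree. One may ask for less, namely that $S$ succeed wherever $M$ does. By a result of Kastermans, Lempp and Miller (see \cite{BM}), the oracles computing such an $S$ form the class $\High$ of Franklin, Stephan and Yu \cite{FSY}. These are the oracles relative to which computable randomness implies $1$-randomness. Liu \cite{Liu20} proved that $\High$ contains an oracle not of PA degree, by majorizing bounded martingales. He conjectured that finite variance would suffice in place of boundedness, and proposed infinite variance as the source of the coding power of $M$.

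We show that the conjecture is true, but that the dividing line lies far beyond finite variance. View a martingale as a finite measure $\mu$ on $2^\omega$. Then $\mu$ can be majorized without a PA degree if and only if an oracle not of PA degree computes a measure $\nu$ and a modulus for the absolute continuity $\mu\ll\nu$ (Corollary \ref{criterion}). The same holds with ``not of PA degree'' replaced by ``not computing $Z$'', for any real $Z$. No effectiveness is assumed of $\mu$. This criterion gives the exact threshold between the two results above. For a computable concave $g$, majorizing $g(M)$ requires a PA degree if and only if $g(t)/t$ does not tend to $0$ (Corollary \ref{threshold}). For example, an oracle not of PA degree can keep up with $M$ to within a factor $\log\log M$.

The criterion also applies to classical analysis. The Jordan decomposition of a continuous function of bounded variation has the strength of $\mathsf{ACA}$ if the two summands must be continuous, and of $\WKL$ if they need only be defined on the rationals \cite{GMN,NTY}. For functions with a modulus of absolute continuity, we show that even the continuous decomposition lies strictly between $\WWKL$ and $\WKL$ over $\omega$-models (Corollary \ref{between}).

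These results come from Theorem \ref{main}. It concerns $\Pi^0_1$ classes of measures all of which are absolutely continuous with respect to one computable measure; no common modulus is required. Its proof keeps the case division used by Liu in \cite{Liu12,Liu20}. The variance estimates are replaced by the fact that such a class is covered by $\Pi^0_1$ classes of arbitrarily small diameter in the variation norm.

Up to relativization, the hypothesis of domination cannot be weakened: a compact class that is not dominated by a single measure codes every real (Theorem \ref{dichotomy}). The dominated classes do not collapse to one highness notion, in the way that many lowness notions collapse to $K$-triviality \cite{Nies}. For each of them there is a c.e.\ martingale, lying in another such class, that its majorants need not help to majorize (Theorem \ref{nostrongest}). This last separation is between oracles, and we do not know whether it holds between $\omega$-models. Nor do we give a new characterization of $\High$ itself.

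Section \ref{secweak} contains the upper bounds on coding power, and Section \ref{secstrong} the lower bounds.

\medskip
\textbf{Notations.}
A \emph{measure} is a finite Borel measure on $2^\omega$. We write $\mu(\sigma)$ for $\mu([\sigma])$, $\lambda$ for the Lebesgue measure, $\delta_Z$ for the unit mass at $Z$, $\bot$ for the empty string, and $K$ for prefix-free complexity. A martingale $S$ is identified with the measure $\sigma\mapsto 2^{-|\sigma|}S(\sigma)$. We call $\rho$ a \emph{majorant} of $\mu$, and write $\mu\leq\rho$, if $\mu(\sigma)\leq\rho(\sigma)$ for all $\sigma$. An oracle \emph{computes} $\mu$ if it computes the reals $\mu(\sigma)$ uniformly, and $\mu$ is \emph{c.e.} if these reals are uniformly left-c.e. The variation norm is
\begin{equation}\label{norm}
\|\mu-\mu'\|=\sup_n\sum_{|\sigma|=n}|\mu(\sigma)-\mu'(\sigma)|.
\end{equation}
The positive part $(\mu'-\mu)^+$ is a measure satisfying
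\begin{equation}\label{plus}
(\mu'-\mu)^+\leq\mu'\leq\mu+(\mu'-\mu)^+,\qquad \|(\mu'-\mu)^+\|\leq\|\mu'-\mu\|.
\end{equation}

For $b\in\omega$, the measures of mass at most $b$ form an effectively compact subset $\cM_b$ of the cube $[0,b]^{2^{<\omega}}$. Topological terms refer to this weak topology unless the norm is mentioned. A \emph{$\Pi^{0,A}_1$ class of measures} is a subset of some $\cM_b$ that is effectively closed relative to $A$. We use two standard consequences of effective compactness, also in finite products of these spaces and $2^\omega$. Emptiness of a $\Pi^{0,A}_1$ class is uniformly $\Sigma^{0,A}_1$, and a projection of a $\Pi^{0,A}_1$ class is a $\Pi^{0,A}_1$ class.

As in \cite{Liu20}, a tree $T\subseteq 2^{<\omega}$ is \emph{homogeneous} if $T=\{\sigma:\forall m<|\sigma|\ \sigma(m)\in B_m\}$ for some sets $B_m\subseteq\{0,1\}$. It need not be computable. The main examples are the tree whose paths are the $\{0,1\}$-valued diagonally noncomputable functions, and the tree $\{Z\uhr_n:n\in\omega\}$ for a real $Z$. An oracle computes a path through the former if and only if it has PA degree.

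\section{Absolute continuity vs PA degrees}\label{secweak}

\begin{definition}
A class $\cK$ of measures is \emph{dominated} by a measure $\nu$ if $\mu\ll\nu$ for all $\mu\in\cK$. A measure is \emph{$A$-tame} if it belongs to a $\Pi^{0,A}_1$ class dominated by an $A$-computable measure. \emph{Tame} means $\emptyset$-tame.
\end{definition}

A tame measure may be arbitrarily complicated. For example, every bounded martingale is tame. So is every measure concentrated on $\{0^\omega\}\cup\{0^n10^\omega:n\in\omega\}$.

\begin{theorem}\label{main}
Let $T$ be a homogeneous tree with no $A$-computable path, and let $\mu_0,\mu_1,\dots$ be $A$-tame measures. There is a rational-valued measure $G$ such that
\begin{enumerate}
\item for each $i$ there is a rational $\varepsilon>0$ with $\varepsilon\mu_i\leq G$;
\item $A\oplus G$ computes no path through $T$.
\end{enumerate}
If the dominating measures witnessing tameness are atomless, then $G$ can be taken atomless.
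\end{theorem}

Here $G$ is used as an oracle in the form of a function $2^{<\omega}\to\mathbb{Q}$. By (1), it computes a majorant of every $\mu_i$.

A function $h:\omega\to\omega$ is a \emph{modulus} for $\mu\ll\nu$ if for every $k$ and every clopen set $V$,
\[
\nu(V)<2^{-h(k)}\ \Longrightarrow\ \mu(V)\leq 2^{-k}.
\]
The existence of a modulus implies $\mu\ll\nu$. Indeed, a $\nu$-null set is covered by open sets of arbitrarily small $\nu$-measure, and every open set is an increasing union of clopen sets. If $A$ computes $\nu$ and $h$, then the measures in $\cM_b$ with modulus $h$ form a $\Pi^{0,A}_1$ class. So all of them are $A$-tame.

\begin{corollary}\label{criterion}
For every measure $\mu$ and every homogeneous tree $T$, the following are equivalent.
\begin{enumerate}
\item Some oracle computes a majorant of $\mu$ and no path through $T$.
\item Some oracle computes a measure $\nu$, a modulus for $\mu\ll\nu$, and no path through $T$.
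\end{enumerate}
\end{corollary}

\begin{proof}
If $\mu\leq\nu$, then the identity function is a modulus for $\mu\ll\nu$. Conversely, if $A$ is as in (2), then $\mu$ is $A$-tame and Theorem \ref{main} applies.
\end{proof}

The case $\Phi(t)=t^2$ of the next corollary is the conjecture in \cite{Liu20}.

\begin{corollary}\label{orlicz}
Let $\Phi:[0,\infty)\to[0,\infty)$ be computable and convex, with $\Phi(0)=0$ and $\Phi(t)/t\to\infty$. Let $S$ be a martingale such that $\sup_n2^{-n}\sum_{|\sigma|=n}\Phi(S(\sigma))<\infty$. Then $S\ll\lambda$ has a computable modulus. Hence an oracle not of PA degree computes a majorant of $S$.
\end{corollary}

\begin{proof}
Let $c\in\omega$ bound the supremum, and let $\mu$ be the measure of $S$. Write a clopen set $V$ as a union of cylinders of equal length, and divide these according to whether $S(\sigma)\leq t$. Since $\Phi(t)/t$ is nondecreasing, $\mu(V)\leq t\lambda(V)+ct/\Phi(t)$ whenever $\Phi(t)>0$. This gives a computable modulus.
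\end{proof}

\begin{corollary}\label{threshold}
Let $M$ be the optimal c.e.\ supermartingale, and let $g:[0,\infty)\to[0,\infty)$ be computable and concave. Every oracle computing a martingale that majorizes $g\circ M$ has PA degree if and only if $\lim_{t\to\infty}g(t)/t>0$.
\end{corollary}

\begin{proof}
The function $g$ is nondecreasing and $g(t)/t$ is nonincreasing. If the limit is $c>0$, then $g\circ M\geq cM$, and the theorem of \cite{GMN} quoted in the introduction applies.

Suppose the limit is $0$. Fix any martingale $S\geq M$. Compute integers $t_0<t_1<\cdots$ with $t_0\geq S(\bot)$ and $g(t_k)<2^{-k}t_k$. For $t\leq t_0$ we have $g(t)\leq t_0$. For $t_k\leq t\leq t_{k+1}$ we have $g(t)\leq 2^{-k}t$. Hence
\[
g(t)\leq t_0+\sum_k2^{-k}\min\{t,t_{k+1}\}\quad\text{for all }t.
\]
Let $S_k$ follow $S$ until the capital first reaches $t_{k+1}$ or more, and stop betting from then on. Then $S_k(\bot)=S(\bot)$ and $\min\{S,t_{k+1}\}\leq S_k\leq 2t_{k+1}$. So the martingale $t_0+\sum_k2^{-k}S_k$ majorizes $g\circ M$. Its measure $\mu$ satisfies, for every $j$ and every clopen $V$,
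\[
\mu(V)\leq\Big(t_0+\sum_{k<j}2^{1-k}t_{k+1}\Big)\lambda(V)+2^{1-j}t_0.
\]
Thus $\mu\ll\lambda$ has a computable modulus, and Corollary \ref{criterion} applies.
\end{proof}

\begin{corollary}\label{hyp}
Let $\mu$ be absolutely continuous with respect to a computable measure. If every oracle computing a majorant of $\mu$ computes $Z$, then $Z$ is hyperarithmetical.
\end{corollary}

\begin{proof}
Some function $h$ is a modulus for this absolute continuity, and so is every function above $h$. By Corollary \ref{criterion}, every function above $h$ computes $Z$. By Solovay \cite{Solovay}, only hyperarithmetical reals have this property.
\end{proof}

\begin{remark}\label{needmodulus}
The modulus in Corollary \ref{criterion} cannot be omitted. The following example adapts the coding argument of \cite{GMN}. Let $P$ be an infinite computable binary tree all of whose paths have PA degree. If $k$ enters $\emptyset'$ at stage $s$, let $\sigma_k$ be the first string of length $s$ in $P$. Then $\mu=\sum_{k\in\emptyset'}2^{-k}\lambda(\,\cdot\mid[\sigma_k])$ is c.e.\ and $\mu\ll\lambda$.

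Suppose $D$ computes $\rho\geq\mu$, and consider the trees $\{\sigma\in P:\rho(\sigma)\geq2^{-k}\}$. They are uniformly co-c.e.\ in $D$, and each has finitely many paths. If one of them is infinite, then $D$ computes a path through $P$. Otherwise $D$ computes a bound on the height of each, and so computes $\emptyset'$. In both cases $D$ has PA degree.
\end{remark}

We turn to analysis. A \emph{modulus of absolute continuity} for $f:[0,1]\to\mathbb{R}$ is a function $h$ such that $\sum_i|f(b_i)-f(a_i)|\leq2^{-k}$ for all finite families of nonoverlapping intervals $[a_i,b_i]$ of total length less than $2^{-h(k)}$. We transfer measures between $2^\omega$, $[0,1]$ and the unit circle by binary expansion.

\begin{corollary}\label{analysis}
Suppose $A$ is not of PA degree. In each of the following cases, some $D\geq_TA$ not of PA degree computes the two functions described.
\begin{enumerate}
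\item If $A$ computes $f:[0,1]\to\mathbb{R}$ and a modulus of absolute continuity for $f$: two continuous nondecreasing functions with difference $f$.
\item If $A$ computes a function $f$ on the open unit disc that belongs to a Hardy space $H^p$, $p>0$: two bounded analytic functions with quotient $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\mu$ be the measure $|f'|\,dx$. The given modulus is a modulus for $\mu\ll\lambda$. By Theorem \ref{main}, a suitable $D$ computes an atomless majorant $\rho$ of $\mu$. The function $g(x)=\rho([0,x])$ is continuous and nondecreasing, and $D$ computes its values at the dyadic rationals. So $D$ computes $g$. Moreover, $g-f$ is nondecreasing.

(2) Let $f^*$ be the boundary function of $f$. Then $\log^+|f^*|$ is square integrable, and its Poisson integral majorizes $\log|f|$ (see \cite[Chapter 2]{Duren}). By Corollary \ref{orlicz}, the measure with this density is tame. So a suitable $D$ computes a majorant $\rho$ of it. The function
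\[
q(z)=\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\rho(\zeta)\Big)
\]
is $D$-computable and has no zeros. It satisfies $|q|\leq1$ and $|fq|\leq1$, and $f=(fq)/q$.
\end{proof}

Let $\mathsf{J}$ be the statement that every function on $[0,1]$ with a modulus of absolute continuity is the difference of two continuous nondecreasing functions.

\begin{corollary}\label{between}
Over $\omega$-models, $\WKL$ implies $\mathsf{J}$, $\mathsf{J}$ implies $\WWKL$, and neither implication reverses.
\end{corollary}

\begin{proof}
Suppose $A$ computes $f$ and its modulus $h$. For large $b$, consider the measures in $\cM_b$ that have modulus $h$ with respect to $\lambda$ and give each dyadic interval $[x,y]$ mass at least $|f(y)-f(x)|$. They form a nonempty $\Pi^{0,A}_1$ class, and each of them yields a decomposition as above. So $\WKL$ implies $\mathsf{J}$. Iterating Corollary \ref{analysis}(1) gives an $\omega$-model of $\mathsf{J}$ with no set of PA degree.

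Let $(U_k)$ be a universal Martin-L\"of test with $\lambda(U_k)\leq8^{-k}$, each $U_k$ being generated by a prefix-free c.e.\ set. Enumerate without repetition the pairs $(\sigma_j,k_j)$ such that $\sigma_j$ is a generator of $U_{k_j}$. Choose a computable strictly increasing sequence $n_j\geq|\sigma_j|$, and put
\[
F(X)=\sum_j2^{k_j}(-1)^{X(n_j)}\mathbf{1}_{[\sigma_j]}(X).
\]
The terms are orthogonal, so $\int F^2\,d\lambda\leq2$. The average of $F$ over a cylinder is a computable finite sum. Hence $f(x)=\int_0^xF$ is computable, with a computable modulus of absolute continuity.

Suppose $f=g_0-g_1$, where $g_0,g_1$ are nondecreasing and $D$-computable. Let $S$ be the martingale of slopes of $g_0+g_1$ on dyadic intervals. Then $S(\tau)$ bounds the absolute value of the average of $F$ over $[\tau]$. Averaging over the extensions of $\sigma_j$ of length $n_j+1$ gives $S(\sigma_j)\geq2^{k_j}$. So $S$ succeeds on every real that is not $1$-random, and $D\in\High$. Since $D$ computes a real on which $S$ is bounded, it computes a $1$-random real. The argument relativizes, so $\mathsf{J}$ implies $\WWKL$.

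Finally, $\High$ is closed upward and has measure zero \cite{FSY}. Take a $1$-random real outside it. Its columns generate an $\omega$-model of $\WWKL$ in which $f$ has no decomposition.
\end{proof}

\subsection{Classes of small diameter}

Two facts about tame measures are needed for Theorem \ref{main}.

\begin{lemma}\label{closure}
If $\mu,\mu'$ are $A$-tame and $\mu''\leq\mu+\mu'$, then $\mu''$ is $A$-tame.
\end{lemma}

\begin{proof}
Let $\cK,\cK'$ be witnessing classes, dominated by $\nu,\nu'$. The measures lying below the sum of a member of $\cK$ and a member of $\cK'$ form a projection of a $\Pi^{0,A}_1$ class. This class is dominated by $\nu+\nu'$.
\end{proof}

\begin{lemma}\label{diameter}
Let $\cK$ be a $\Pi^{0,A}_1$ class dominated by an $A$-computable measure $\nu$. For every $\mu\in\cK$ and every rational $\delta>0$, there is a $\Pi^{0,A}_1$ class $Q\subseteq\cK$ that contains $\mu$ and has norm diameter at most $\delta$.
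\end{lemma}

\begin{proof}
The locally constant rational-valued functions are dense in $L^1(\nu)$. Choose such a function $\varphi\geq0$ within $\delta/2$ of $d\mu/d\nu$. The measure $\varphi\nu$ is $A$-computable. By (\ref{norm}), $Q=\{\mu'\in\cK:\|\mu'-\varphi\nu\|\leq\delta/2\}$ is a $\Pi^{0,A}_1$ class.
\end{proof}

It matters that $Q$ stays inside $\cK$. The construction will adopt arbitrary members of $Q$, and must then apply Lemma \ref{diameter} to them in turn. A full norm ball around $\varphi\nu$ contains measures that are not absolutely continuous with respect to $\nu$. This is why the argument does not apply to the measure of Remark \ref{needmodulus}.

\subsection{Proof of Theorem \ref{main}}\label{secforcing}

A \emph{stem} is a function $s:2^{\leq n}\to\mathbb{Q}$, for some $n$, such that $s(\sigma)=s(\sigma0)+s(\sigma1)$ whenever $|\sigma|<n$. We write $s>\mu$ if $s(\sigma)>\mu(\sigma)$ for all $\sigma$ in the domain of $s$. For fixed $s$, this is an effectively open property of $\mu$.

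A \emph{condition} is a pair $(s,\mu)$ where $s$ is a stem, $\mu$ is $A$-tame and $s>\mu$. A condition $(t,\mu')$ \emph{extends} $(s,\mu)$ if $t\supseteq s$ and $\mu'\geq\mu$. A \emph{slack} of $(s,\mu)$ is a rational $\eta>0$ such that $s(\sigma)\geq\mu(\sigma)+\eta$ throughout the domain of $s$.

Stems can always be lengthened. Suppose $s$ has domain $2^{\leq n}$ and $N>n$. For $|\tau|=N$, the numbers
\[
\mu(\tau)+2^{n-N}\big(s(\tau\uhr_n)-\mu(\tau\uhr_n)\big)
\]
exceed $\mu(\tau)$, and their sum over the extensions of any $\sigma\in2^n$ is $s(\sigma)$. A small perturbation makes them rational and keeps both properties. If $\mu$ is atomless, their maximum tends to $0$ as $N\to\infty$.

We build a sequence of conditions, each extending the previous one, whose stems grow without bound. We start with the zero measure, and let $G$ be the union of the stems. If $(s,\mu)$ occurs in the sequence, then every later stem $t$ satisfies $t\supseteq s$ and $t>\mu$. In particular $G\geq\mu$. The requirements are:
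\begin{align*}
\mathcal{P}_i&:\ \varepsilon\mu_i\leq G\text{ for some rational }\varepsilon>0;\\
\mathcal{R}_\Psi&:\ \Psi^{A\oplus G}\text{ is not a path through }T.
\end{align*}
A condition \emph{forces} a requirement if the requirement holds for every sequence in which that condition occurs. By Lemma \ref{closure}, $(s,\mu+\varepsilon\mu_i)$ is an extension of $(s,\mu)$ for small $\varepsilon$, and it forces $\mathcal{P}_i$.

\begin{lemma}\label{force}
Every condition has an extension forcing $\mathcal{R}_\Psi$.
\end{lemma}

\begin{proof}
Let $(s,\mu)$ have slack $\eta$, and let $B_0,B_1,\dots$ define $T$. By Lemma \ref{diameter}, $\mu$ lies in a $\Pi^{0,A}_1$ class $Q$ of $A$-tame measures with norm diameter at most $\eta/3$. For $m\in\omega$ and $i\in\{0,1\}$, let
\[
Q_{m,i}=\{\mu'\in Q:\text{no stem }t\supseteq s\text{ satisfies both }t>\mu'\text{ and }\Psi^{A\oplus t}(m){\downarrow}=i\}.
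\]
These are $\Pi^{0,A}_1$ classes, uniformly in $m$ and $i$.

\smallskip
\textbf{Case 1}: For every $m$, one of $Q_{m,0},Q_{m,1}$ is empty.

Let $f(m)$ be the first $i$ for which $Q_{m,i}$ is found to be empty. Then $f$ is total and $A$-computable, so $f(m)\notin B_m$ for some $m$. As $\mu\in Q\setminus Q_{m,f(m)}$, there is a stem $t\supseteq s$ with $t>\mu$ and $\Psi^{A\oplus t}(m){\downarrow}=f(m)$. The condition $(t,\mu)$ forces $\mathcal{R}_\Psi$.

\smallskip
\textbf{Case 2}: For some $m$, there are $\mu^0\in Q_{m,0}$ and $\mu^1\in Q_{m,1}$.

Put $\hat\mu=\mu+(\mu^0-\mu)^++(\mu^1-\mu)^+$. By (\ref{plus}), $\hat\mu$ majorizes $\mu$, $\mu^0$ and $\mu^1$, and lies below their sum. So it is $A$-tame by Lemma \ref{closure}. Also $\|\hat\mu-\mu\|\leq2\eta/3$, so $(s,\hat\mu)$ is a condition extending $(s,\mu)$. Every later stem $t$ satisfies $t>\mu^0$ and $t>\mu^1$. Hence $\Psi^{A\oplus G}(m)$ converges neither to $0$ nor to $1$.
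\end{proof}

Forcing the requirements in turn gives (1) and (2). For the last assertion, allow only atomless dominating measures in the definition of a condition. Lemmas \ref{closure}, \ref{diameter} and \ref{force} respect this restriction. We can then lengthen the stems so that $\max_{|\tau|=N}G(\tau)\to0$, which makes $G$ atomless.\qed

\section{The strength of majorizing a compact class}\label{secstrong}

We now show that domination is the exact dividing line, and that there is no strongest problem on its weak side.

\begin{theorem}\label{dichotomy}
Let $\cK$ be a compact class of measures.
\begin{enumerate}
\item Suppose $\cK$ is dominated by some measure. Then the following holds for every $A$ in some cone. If $\mu\in\cK$ and $T$ is a homogeneous tree with no $A$-computable path, then some $D\geq_TA$ computes a majorant of $\mu$ and no path through $T$.
\item Suppose $\cK$ is not dominated by any measure. Then the following holds for every $A$ in some cone. For every real $Z$ there is a $\mu\in\cK$ such that every $D\geq_TA$ computing a majorant of $\mu$ computes $Z$.
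\end{enumerate}
\end{theorem}

The two conclusions exclude each other, as one sees by taking $Z=A'$ and $T=\{Z\uhr_n:n\in\omega\}$.

\begin{theorem}\label{nostrongest}
Let $\cK$ be a nonempty $\Pi^0_1$ class dominated by a computable measure. There is a tame c.e.\ measure $\mu^*$ such that for all $\mu_0,\mu_1,\ldots\in\cK$, some oracle computes a majorant of every $\mu_i$ but no majorant of $\mu^*$.
\end{theorem}

Let $\cH(\mu)$ be the class of oracles computing a majorant of $\mu$, and let $\mathrm{PA}$ be the class of oracles of PA degree.

\begin{corollary}\label{chain}
One oracle not of PA degree computes majorants of all tame c.e.\ measures. There are tame c.e.\ measures $\mu_0,\mu_1,\dots$ such that
\[
\High\supseteq\cH(\mu_0)\supsetneq\cH(\mu_1)\supsetneq\cdots\supsetneq\bigcap_n\cH(\mu_n)\supsetneq\mathrm{PA}.
\]
\end{corollary}

\begin{proof}
There are only countably many c.e.\ measures, so the first assertion follows from Theorem \ref{main}. Let $\mu_0$ have density $\sum_k2^k\mathbf{1}_{U_k}$, where $(U_k)$ is the test in the proof of Corollary \ref{between}. This density is square integrable, so $\mu_0$ is tame. Every majorant of $\mu_0$ succeeds on $\bigcap_kU_k$. Given $\mu_n$, apply Theorem \ref{nostrongest} to a class witnessing its tameness, and put $\mu_{n+1}=\mu_n+\mu^*$. Finally, every PA degree computes a majorant of $M$ \cite{FSY}, and hence of every c.e.\ measure.
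\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}

For (1), let $A$ compute a dominating measure and a code for the closed set $\cK$. Then every member of $\cK$ is $A$-tame, and Theorem \ref{main} applies.

For (2), we use a perfect set construction of the kind familiar from the theory of orthogonal measures (compare \cite{BuMa}). Choose $\mu_\alpha\in\cK$ for $\alpha<\omega_1$ by recursion. The countably many $\mu_\beta$ with $\beta<\alpha$ are dominated by some measure $\nu_\alpha$. Take $\mu_\alpha\in\cK$ whose singular part $\rho_\alpha$ with respect to $\nu_\alpha$ is nonzero. The $\mu_\alpha$ are distinct, and the $\rho_\alpha$ are mutually singular.

Fix a rational $\varepsilon>0$ such that $\{\mu_\alpha:\|\rho_\alpha\|>\varepsilon\}$ is uncountable. Let $P$ consist of the members of this set that are condensation points of it. Then $P$ is nonempty and has no isolated point. Finitely many mutually singular measures are concentrated on disjoint Borel sets. By regularity, and since disjoint compact sets are separated by clopen sets, we obtain:
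\begin{equation}\label{separate}
\parbox{0.8\textwidth}{for distinct $\mu^1,\dots,\mu^r\in P$ there are pairwise disjoint clopen sets $V^1,\dots,V^r$ with $\mu^i(V^i)>\varepsilon$ for all $i$.}
\end{equation}

We define open sets $W_\tau$ of measures meeting $P$, and clopen sets $V_\tau\subseteq2^\omega$ for $\tau\neq\bot$. Let $W_\bot$ be the whole space. Suppose $W_\tau$ is defined for all $\tau$ of length $n$. Each $P\cap W_\tau$ is infinite, so we can choose $2^{n+1}$ distinct measures $\mu^{\tau i}\in P\cap W_\tau$, for $|\tau|=n$ and $i\in\{0,1\}$. Apply (\ref{separate}) to get pairwise disjoint clopen sets $V_{\tau i}$, and put
\[
W_{\tau i}=\{\mu\in W_\tau:\mu(V_{\tau i})>\varepsilon\}.
\]

Let $A$ compute the map $\tau\mapsto V_\tau$, and let $Z$ be any real. By compactness, some $\mu\in\cK$ satisfies $\mu(V_{Z\uhr_n})\geq\varepsilon$ for all $n\geq1$. Suppose $D\geq_TA$ computes $\rho\geq\mu$. Then
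\[
\{Y\in2^\omega:\rho(V_{Y\uhr_n})\geq\varepsilon\text{ for all }n\geq1\}
\]
is a $\Pi^{0,D}_1$ class containing $Z$. The sets $V_\tau$ with $\tau$ of a given length are disjoint, so this class has at most $\|\rho\|/\varepsilon$ members. Thus $Z$ is isolated in it, and $Z\leq_TD$.\qed

\subsection{A countable tree that is not small}

From now on, fix $\cK$ as in Theorem \ref{nostrongest}, dominated by the computable measure $\nu$. For $n\geq1$, let $\cK_n$ be the class of measures lying below a sum of $n$ members of $\cK$. These classes are uniformly $\Pi^0_1$ and are dominated by $\nu$. In particular they are separable in norm.

\begin{definition}\label{small}
A tree $E\subseteq2^{<\omega}$ is \emph{small} if there are $n,w\geq1$, a rational $\delta>0$ and a $\Pi^0_1$ class $C\subseteq\cK_n\times2^\omega$ such that:
\begin{enumerate}
\item for every $\sigma\in E$ there is a pair $(\mu,Z)\in C$ with $\sigma\prec Z$;
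\item there are no pairs $(\mu^0,Z_0),\dots,(\mu^w,Z_w)\in C$ such that the $Z_i$ are distinct and $\|\mu^i-\mu^0\|\leq\delta$ for all $i\leq w$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{notsmall}
There is a computable tree $E$ that is not small, such that $\sigma0\in E$ whenever $\sigma\in E$, and every path through $E$ is eventually zero.
\end{lemma}

\begin{proof}
A small tree has only countably many paths. Indeed, the projection of $C$ to $2^\omega$ is closed, so by (1) it contains every path. The class $\cK_n$ is covered by countably many sets of norm diameter at most $\delta$. By (2), each of these sets contributes at most $w$ points to the projection.

Smallness is an arithmetical property of an index for a computable tree. Item (1) says that certain $\Pi^0_1$ classes are nonempty. Item (2) says that for all pairwise incomparable strings $\sigma_0,\dots,\sigma_w$, the class of tuples in $C^{w+1}$ with $\sigma_i\prec Z_i$ and $\|\mu^i-\mu^0\|\leq\delta$ is empty. This class is $\Pi^0_1$ by (\ref{norm}).

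For a nonempty computable tree $U\subseteq\omega^{<\omega}$, let $E_U$ be the set of prefixes of the reals
\[
0^{m_1}1\cdots0^{m_j}1\,0^\omega,\quad\text{where }j\geq0\text{ and }(\lfloor m_1/2\rfloor,\dots,\lfloor m_j/2\rfloor)\in U.
\]
The tree $E_U$ is computable uniformly in $U$, and is closed under appending $0$. If $U$ is well-founded, then every path through $E_U$ is eventually zero. Otherwise $E_U$ has continuum many paths.

So the indices of trees $U$ for which $E_U$ is small form an arithmetical set of indices of well-founded trees. The set of all indices of computable well-founded trees is $\Pi^1_1$-complete (see \cite{Sacks}), and hence not arithmetical. Therefore $E_U$ is not small for some well-founded $U$.
\end{proof}

\subsection{Proof of Theorem \ref{nostrongest}}

Take $E$ from Lemma \ref{notsmall}, and let
\[
\mu^*=\sum_{\sigma\in E}2^{-K(\sigma)}\delta_{\sigma0^\omega}.
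\]
This measure is c.e. It belongs to the $\Pi^0_1$ class of measures in $\cM_1$ that vanish on all strings outside $E$. Every member of this class is concentrated on the eventually zero reals. So the class is dominated by the computable measure $\sum_\sigma4^{-|\sigma|}\delta_{\sigma0^\omega}$, and $\mu^*$ is tame.

We use the conditions of Section \ref{secforcing} with $A=\emptyset$, but now require their measures to lie in $\bigcup_n\cK_n$. Stems are lengthened, and the requirements $\mathcal{P}_i$ are forced, as before.

Suppose $G$ computes a measure $\rho\geq\mu^*$ of mass at most $b$. Then the trees $\{\sigma:\rho(\sigma)\geq2^{-k}\}$ are co-c.e.\ in $G$, uniformly in $k$. The $k$th tree has at most $b2^k$ paths, and it contains every $\sigma\in E$ with $K(\sigma)\leq k$. Let $(R^G_{e,k})_{k\in\omega}$ be the $e$th sequence of trees uniformly co-c.e.\ in $G$, with the convention that removing a string also removes its extensions. It suffices to meet the following requirement for all $e$ and all $b\geq1$:
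\[
\mathcal{N}_{e,b}:\quad\parbox{0.72\textwidth}{for some $k$, either $R^G_{e,k}$ has more than $b2^k$ paths, or it omits some $\sigma\in E$ with $K(\sigma)\leq k$.}
\]

\begin{lemma}
Every condition has an extension forcing $\mathcal{N}_{e,b}$.
\end{lemma}

\begin{proof}
Let $(s,\mu)$ have slack $\eta$, with $\mu\in\cK_n$. By Lemma \ref{diameter}, $\mu$ lies in a $\Pi^0_1$ class $Q\subseteq\cK_n$ of norm diameter at most $\eta/3$. For $\mu'\in Q$, define the tree
\[
R_k(\mu')=\{\sigma:\text{no stem }t\supseteq s\text{ with }t>\mu'\text{ removes }\sigma\text{ from }R^t_{e,k}\}.
\]
The class $\{\mu'\in Q:\sigma\in R_k(\mu')\}$ is $\Pi^0_1$, uniformly in $k$ and $\sigma$. Hence
\[
C_k=\{(\mu',Z):\mu'\in Q\text{ and }Z\text{ is a path through }R_k(\mu')\}
\]
is a $\Pi^0_1$ class. Put $w_k=b2^k$ and $\delta_k=\eta/(3w_k)$.

\smallskip
\textbf{Case 1}: For some $k$, item (2) of Definition \ref{small} fails for $C_k,w_k,\delta_k$.

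Let the pairs $(\mu^i,Z_i)$, $i\leq w_k$, witness the failure. Put
\[
\hat\mu=\mu+(\mu^0-\mu)^++\sum_{i=1}^{w_k}(\mu^i-\mu^0)^+.
\]
By (\ref{plus}), $\hat\mu$ majorizes $\mu$ and every $\mu^i$, and belongs to $\cK_{(w_k+2)n}$. Also $\|\hat\mu-\mu\|\leq\eta/3+w_k\delta_k<\eta$. So $(s,\hat\mu)$ is a condition extending $(s,\mu)$. Every later stem $t$ satisfies $t>\mu^i$, so $R^G_{e,k}\supseteq R_k(\mu^i)$ for all $i\leq w_k$. Thus $R^G_{e,k}$ has the $w_k+1$ distinct paths $Z_i$.

\smallskip
\textbf{Case 2}: For every $k$, item (2) holds for $C_k,w_k,\delta_k$.

Fix $k$. Since $E$ is not small, item (1) fails for $C_k$ at some $\sigma\in E$. So $\sigma0^\omega$ is not a path through $R_k(\mu')$ for any $\mu'\in Q$. The classes $\{\mu'\in Q:\sigma0^m\in R_k(\mu')\}$ are compact, decrease with $m$, and have empty intersection. So one of them is empty. Thus there is a string $\sigma_k\in E$ with
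\[
\{\mu'\in Q:\sigma_k\in R_k(\mu')\}=\emptyset.
\]
This is a $\Sigma^0_1$ property of $k$ and $\sigma_k$, so we can compute such a $\sigma_k$ from $k$. Hence $K(\sigma_k)\leq K(k)+O(1)$, and we may fix $k$ with $K(\sigma_k)\leq k$. As $\mu\in Q$, some stem $t\supseteq s$ with $t>\mu$ removes $\sigma_k$ from $R^t_{e,k}$. The condition $(t,\mu)$ forces $\mathcal{N}_{e,b}$.
\end{proof}

Forcing all the requirements $\mathcal{P}_i$ and $\mathcal{N}_{e,b}$ gives an oracle $G$ that computes a majorant of every $\mu_i$ and no majorant of $\mu^*$.\qed

\end{document}
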